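# Exact mode matching for photon-magnon interference in a lossy quantum memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A photon and a magnon interfere perfectly only if their wave packets become identical at both outputs of a beam splitter. In absorbing atomic memories this overlap has limited the contrast. Here we show theoretically that the overlap can be made exactly one at finite optical depth (OD), and we characterize the inputs that achieve it. For slow resonant pulses, the fermion-like coincidence peak approaches its ideal height exponentially and exceeds $g^{(2)}=1.99$ at OD $=3$. Two clouds give full contrast throughout the crossover from bosonic to fermion-like statistics, at an efficiency within $O(1/\mathrm{OD})$ of the limit for any passive beam splitter. A chain of clouds gives the largest possible $N$-particle enhancement, $g^{(N)}=N!$, with asymptotically optimal probability.

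---

Hong-Ou-Mandel (HOM) interference occurs when nothing at the outputs of a beam splitter (BS) reveals which particle went where [1]. It has been observed with atoms [2] and with photons of different colors [3]. Loss adds a degree of freedom, because a non-unitary BS no longer fixes the relative phase of the two coincidence paths. The HOM dip can then turn into a peak resembling that of fermions [4–6].

An atomic memory is such a BS for two different kinds of particle, a flying photon and a stored magnon [7]. Wang *et al.* interfered a single magnon with a weak coherent pulse and reached visibilities of 0.67–0.69 [8]. Su *et al.* used single particles at both inputs [9]. They measured a dip of $g^{(2)}=0.40$ and a peak of up to $1.75\pm0.09$, which they attributed to the best attainable overlap of the two polaritons. Their three-particle scheme gave $g^{(3)}=3.36\pm0.35$, against an ideal value of 4. On the theory side, the transfer matrix of Ref. [8] assumes a thin medium with one uniform spin-wave mode. Exact multimode decompositions into two-port splitters are known for lossless memories and frequency converters [10–12], but they rest on unitarity, which the peak requires us to give up. To our knowledge, it has remained open whether an extended, absorbing medium allows perfect overlap.

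In this Letter, we show that it does. We reduce perfect overlap to an eigenvalue problem for a general control pulse and solve that problem for slow pulses. Each cloud then becomes an exact two-port element. We combine these elements into interferometers that reach the maximal contrast, with asymptotically optimal efficiency, for any number of particles. All results are analytical and are proved in the Supplemental Material.

We use the standard Maxwell-Bloch equations for a $\Lambda$-type ensemble [13],

$$
\partial_zE=i\sqrt d\,P,\qquad \partial_tP=-\Gamma P+i\sqrt d\,E+i\Omega S,\qquad \partial_tS=i\Omega^*P. \tag{1}
$$

Here $E$, $P$ and $S$ are the signal field, optical polarization and spin wave, with $z\in[0,1]$ and $d=\mathrm{OD}/2$. Rates are in units of the optical dephasing rate, and $\Gamma=1+i\Delta$ contains the single-photon detuning. The control $\Omega(t)$ is bounded and vanishes outside $[0,t_f]$. A photon $f(t)=E(0,t)$ and a magnon $m(z)=S(z,0)$ are mapped to

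$$
S(\cdot,t_f)=T_1m+R_2f,\qquad E(1,\cdot)=R_1m+T_2f . \tag{2}
$$

For normalized inputs, the norms of the four wave packets in Eq. (2) are the splitting amplitudes $|t_1|$, $|r_2|$, $|r_1|$ and $|t_2|$. The coincidence probability $P_{11}$, divided by its value without interference, is (Sec. I of the Supplemental Material)

$$
g^{(2)}=1+\frac{2|\mu|}{1+|\mu|^2}\,I\cos\phi_{rt},\qquad \mu=\left|\frac{r_1r_2}{t_1t_2}\right|e^{i\phi_{rt}} . \tag{3}
$$

The overlap $I\le1$ is the product of the overlaps at the two outputs, and $\phi_{rt}$ is the phase between the two paths. We call the inputs *matched* if $I=1$.

To find matched inputs, take any magnon and choose the photon that exactly cancels the light the magnon emits. The photonic output is then matched automatically, and only the magnonic output imposes a condition. Let $s(\zeta)$ be the amplitude for a single atom to remain in the storage state after the control pulse, when $\Gamma$ is replaced by $\Gamma+\zeta$. We assume $s(0)\ne0$ and write $(Vm)(z)=\int_0^zm(z')dz'$. Then $m$ belongs to a matched pair with ratio $\mu$ if and only if (Sec. II)

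$$
s(-dV^\dagger)\,m=(1-\mu)\,s(dV)\,m,\qquad \mu\neq0 . \tag{4}
$$

The photon mode is unique and is given by Eq. (S3). The eigenvalues obey the sum rule

$$
\prod_n(1-\mu_n)=\exp[-d\,s'(0)/s(0)] . \tag{5}
$$

Perfect overlap therefore exists whenever the right-hand side differs from one, whatever the speed of the pulse or the size of the loss. Equation (5) also excludes $\mu=1$, so a single cloud can approach $g^{(2)}=2$ but cannot reach it.

For pulses slow enough that $P$ can be eliminated, the modes are explicit (Sec. III). Define the pulse energy $h=\int|\Omega|^2dt$, the coordinate $v(t)=h^{-1}\int_0^t|\Omega|^2dt'$, and the coupling $c=\sqrt{dh}/\Gamma$. Every solution of

$$
(H\psi)(v)\equiv c\int_0^1J_0(2c\sqrt{vz})\,\psi(z)\,dz=\lambda\psi(v) \tag{6}
$$

gives a matched pair

$$
m(z)\propto e^{-dz/\Gamma}\psi(z),\qquad f(t)\propto\Omega(t)\,e^{-hv/\Gamma}\psi(v),\qquad \mu=\lambda^2 . \tag{7}
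$$

Infinitely many solutions exist at every OD, detuning and pulse energy. They are Slepian's circular prolate functions [14], continued to complex bandwidth. For $c$ imaginary and $|\Gamma|\to\infty$ they reduce to the lossless Raman modes of Ref. [10]. Absorption enters through the complex value of $c$ and the exponential factors in Eq. (7).

On resonance with $h=d$, the largest eigenvalue $\mu_0$ gives (Sec. IV)

$$
2-g^{(2)}=\frac{(1-\mu_0)^2}{1+\mu_0^2},\qquad
\frac1{I_0(\mathrm{OD})^2}\le1-\mu_0\le\frac1{I_0(\mathrm{OD})^2-I_1(\mathrm{OD})^2}, \tag{8}
$$

where $I_0$ and $I_1$ are modified Bessel functions. The peak thus approaches 2 as $e^{-4\,\mathrm{OD}}$, up to a power of OD. It exceeds 1.89, 1.99 and 1.999 at OD $=2$, 3 and 4, respectively. No output filtering is involved. At OD $=2$ we prove $P_{11}>0.15$, while the coefficients and contrast measured in Ref. [9], which used OD $=30$–$150$, correspond to about 0.145. Moreover, at any OD and for any phase $0<|\phi_{rt}|<\pi$, some $\Delta$ and $h$ give both $I=1$ and $|\mu|=1$.

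A second cloud adds the end points $\phi_{rt}=0,\pi$ and controls the efficiency. Let the photon cross two separately driven clouds $a$ and $b$, with the magnon shared between their matched modes with amplitudes $\alpha$ and $\beta$. The control of cloud $b$ is shaped so that the light leaving cloud $a$ is its matched photon mode. The spin wave left in cloud $a$ is discarded, in the same way that auxiliary modes provide loss in photonic circuits [16]. The overlap is again exactly one, and the ratio $\alpha/\beta$ sets $\mu$ to any nonzero complex value (Sec. V). Hence, at any finite OD,

$$
g^{(2)}=1+\cos\phi_{rt}\qquad\text{for every }\phi_{rt}, \tag{9}
$$

including $g^{(2)}=0$ and $g^{(2)}=2$. Passivity limits any BS with $I=|\mu|=1$ to $|t_1t_2|\le1/[2+2|\cos(\phi_{rt}/2)|]$ [4,5]. With a detuning proportional to the OD, the two clouds attain

$$
|t_1t_2|=\frac{1}{2+2|\cos(\phi_{rt}/2)|}-O(1/\mathrm{OD}) \tag{10}
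$$

at each phase. At the peak, $P_{11}$ tends to its maximum of $1/4$.

We next extend the scheme to one photon and $N-1$ magnons. The photon first crosses $N-1$ clouds, each holding one magnon, and then $N-1$ empty clouds. The outputs are the transmitted light and the spin waves of the initially empty clouds. Matching makes all $N$ inputs feed exactly the same optical mode. For fixed $N$ we obtain (Sec. VI)

$$
g^{(N)}=N!,\qquad P_{1\cdots1}=\left(\frac{N!}{N^N}\right)^2-O(1/\mathrm{OD}). \tag{11}
$$

The first equality is exact at finite OD. No passive linear network exceeds this enhancement, and none reaches it with probability above $(N!/N^N)^2$. For three particles, $g^{(3)}=6$, compared with the ideal value 4 of Ref. [9]. Independent phase-randomized classical beams give at most $31/9$ in any three-port network. The factor $N!$ is the familiar enhancement of bosons sharing one mode [17]. Like the two-particle peak, it is fermion-like only in favoring coincidences, and it does not imply Pauli exclusion.

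These results assume ideal sources and the one-dimensional model (1), without inhomogeneous dephasing or four-wave-mixing noise. The probabilities exclude magnon preparation and readout. The modes (7) can be approximated arbitrarily well by storing a shaped photon. At $\mu=\pm1$, an error $\epsilon$ in the input amplitudes changes $g^{(2)}$ only by $O(\epsilon^2)$. Equations (6)–(11) assume slow pulses, whereas Eqs. (4) and (5) do not.

In conclusion, absorption does not limit the overlap of a photon and a magnon in an atomic memory. Suitably shaped inputs become identical at both outputs, so an absorbing cloud acts as an exact two-port BS. Such clouds give full HOM contrast at every phase and the maximal $N$-particle enhancement, with asymptotically optimal efficiency. The resonant prediction needs only a few optical depths and could be tested in existing cold-atom memories.

## Supplemental Material

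### I. Coincidence probabilities

The dynamics is passive and the reservoir is in vacuum [13]. It is therefore a unitary mode transformation on the system and reservoir together. Amplitudes with no particle in the reservoir involve only the maps (2). For one particle at each output,

$$
P_{11}=\|T_2f\otimes T_1m+R_1m\otimes R_2f\|^2 . \tag{S1}
$$

Without interference, the probability is $P_d=|t_1t_2|^2+|r_1r_2|^2$. Define

$$
Ie^{i\phi_{rt}}=\frac{\langle T_2f,R_1m\rangle\langle T_1m,R_2f\rangle}{|t_1t_2r_1r_2|}.
$$

Expanding $g^{(2)}=P_{11}/P_d$ gives Eq. (3). We have $I=1$ exactly when the four packets are nonzero, $R_1m\propto T_2f$ and $R_2f\propto T_1m$.

At matched inputs with $\mu=-1$, the vector in Eq. (S1) vanishes. At $\mu=1$, the corresponding difference vector vanishes, and its squared norm is $(2-g^{(2)})P_d$. Both vectors are bilinear in $(f,m)$, which gives the $O(\epsilon^2)$ error estimate.

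### II. Matched modes for a general control pulse

Let $p_t(\zeta)$ and $s_t(\zeta)$ solve

$$
\dot p=-(\Gamma+\zeta)p+i\Omega s,\qquad \dot s=i\Omega^*p,\qquad p_0=0,\quad s_0=1, \tag{S2}
$$

and put $s(\zeta)=s_{t_f}(\zeta)$. These functions are entire in $\zeta$. A uniform ground-state decay can be added to Eq. (S2) without changing the argument. Since $\|V^k\|\le1/k!$, any function analytic near zero can be evaluated at $dV$ or $-dV^\dagger$ by its power series. In particular, $s(dV)$ and $s(-dV^\dagger)$ are invertible.

*Matching condition.* With no input light, $E=i\sqrt d\,VP$, and Eq. (1) becomes Eq. (S2) with $\zeta=dV$. Hence $T_1=s(dV)$.

With no *output* light, $E=-i\sqrt d\,V^\dagger P$, and Eq. (1) becomes Eq. (S2) with $\zeta=-dV^\dagger$. For each $m$ there is thus exactly one photon input with $T_2f_m=-R_1m$, namely

$$
f_m(t)=-i\sqrt d\int_0^1[p_t(-dV^\dagger)m](z)\,dz . \tag{S3}
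$$

It is square integrable, because $\|e^{-(\Gamma-dV^\dagger)t}\|\le e^{-t}I_0(2\sqrt{dt})$ governs its decay after the pulse. The case $m=0$ shows that $T_2$ is injective. The final spin wave of this solution is

$$
T_1m+R_2f_m=s(-dV^\dagger)m . \tag{S4}
$$

If $(f,m)$ is matched, then $f\propto f_m$ and $R_2f_m=-\mu T_1m$, so Eq. (S4) gives Eq. (4). Conversely, Eq. (4) implies $R_2f_m=-\mu T_1m\neq0$. Then $f_m\ne0$ and $R_1m=-T_2f_m\ne0$, so the pair is matched with ratio $\mu$.

*Sum rule.* Put $A=dV$ and $B=-dV^\dagger$. Then $A-B=d\Pi$, where $\Pi=V+V^\dagger$ is the projector onto the constant function. Writing $A^k-B^k=\sum_{j=0}^{k-1}A^j(A-B)B^{k-1-j}$ bounds its trace norm by $d^k2^{k-1}/(k-1)!$. Its kernel is $d^k(z-z')^{k-1}/(k-1)!$ on the whole unit square. Its trace is therefore $d$ for $k=1$ and zero for $k>1$.

For any $u$ analytic near zero, it follows that $u(A)-u(B)$ is trace class with trace $d\,u'(0)$. In particular, $K=1-s(A)^{-1}s(B)$ is trace class, and Eq. (4) reads $Km=\mu m$. Taking $u=\log s$,

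$$
\frac{\partial}{\partial\theta}\log\det\!\left[e^{-\theta u(A)}e^{\theta u(B)}\right]=\mathrm{tr}\,[u(B)-u(A)]=-d\,\frac{s'(0)}{s(0)} .
$$

Integrating over $0\le\theta\le1$ gives $\det(1-K)$. By Lidskii's theorem [19], this determinant equals $\prod_n(1-\mu_n)$, with algebraic multiplicities. This proves Eq. (5). If $K$ had no nonzero eigenvalue, the product would be one.

### III. Slow pulses

Set $\partial_tP=0$ and $w=c^2$, and take the photon to lie within the control pulse. Write $E=\Omega\mathcal A/\sqrt h$, so that $\int|E|^2dt=\int_0^1|\mathcal A|^2dv$. Then

$$
\partial_z\mathcal A=-(d/\Gamma)\mathcal A-cS,\qquad \partial_vS=-(h/\Gamma)S-c\mathcal A . \tag{S5}
$$

The substitution $(\mathcal A,S)=e^{-(dz+hv)/\Gamma}(\tilde{\mathcal A},\tilde S)$ leaves $\partial_z\tilde{\mathcal A}=-c\tilde S$ and $\partial_v\tilde S=-c\tilde{\mathcal A}$. With boundary data $\tilde f(v)$ and $\tilde m(z)$, iteration gives

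$$
\tilde{\mathcal A}=\sum_{k\ge0}w^kV_z^kV_v^k(\tilde f-cV_z\tilde m).
$$

Let $W=e^{wV}$, and note that $(e^{-xV}1)(v)=J_0(2\sqrt{xv})$. At $z=1$ the series equals $W\tilde f-c\int_0^1\tilde m(z)\,e^{w(1-z)V}1\,dz$. Using the symmetry between the two variables, we obtain

$$
\tilde{\mathcal A}(1,\cdot)=W(\tilde f-H\tilde m),\qquad \tilde S(\cdot,1)=W(\tilde m-H\tilde f). \tag{S6}
$$

The matched pairs are therefore those with $H^2\tilde m=\mu\tilde m$ and $\tilde f\propto H\tilde m$. This includes Eq. (7).

The operator $H$ is injective, since $H\psi=0$ forces all moments of $\psi$ to vanish. Its kernel is symmetric, so its range is dense. Thus the storage map $-WH$ reaches any spin wave to arbitrary accuracy.

*Existence.* Following Slepian [14], consider $L=-\partial_z\,z(1-z)\,\partial_z+wz$ on functions regular at both ends. The function $k=J_0(2\sqrt{wzv})$ satisfies

$$
L_zk=w(z+v)k+\left[(z\partial_z)^2+z\partial_z\right]k=L_vk .
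$$

If $L\psi=\chi\psi$, integration by parts shows that $H\psi$ solves the same equation. The solution regular at $z=0$ is unique up to scale, so $H\psi=\lambda\psi$, with $\lambda\neq0$ by injectivity.

The operator $L$ differs from the self-adjoint Legendre operator, with eigenvalues $n(n+1)$, by a term of norm $|w|$. It therefore has an eigenvalue within distance $n$ of $n(n+1)$ for each $n>|w|$ [20]. This gives infinitely many matched pairs.

*Two identities.* The kernel of $H^2$ is $\int_0^wJ_0(2\sqrt{xz})J_0(2\sqrt{xv})\,dx$. Its derivative with respect to $w$ is the kernel of $e^{-wV}\Pi e^{-wV^\dagger}$. Since $\Pi=V+V^\dagger$,

$$
1-H^2=e^{-wV}e^{-wV^\dagger},\qquad \det(1-H^2)=e^{-w}. \tag{S7}
$$

The determinant follows as in Sec. II. For $w>0$ it is the known hard-edge determinant of random matrix theory [15].

Next, let $(F\psi)(z)=\psi(1-z)$, so that the transpose of $W$ is $FWF$. The kernel of $FWH$ is $cI_0\big(2c\sqrt{(1-z)(1-v)}\big)$, which is symmetric. Hence $FW$ commutes with $H$. Equation (S7) also gives $(FW)^2=(1-H^2)^{-1}$. For a simple eigenvalue $\lambda$, therefore,

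$$
(W\psi)(z)=q\,\psi(1-z),\qquad q^2=(1-\lambda^2)^{-1}. \tag{S8}
$$

For $h=d$, the transfer matrix between normalized modes is then

$$
t\begin{pmatrix}1&-\lambda\\-\lambda&1\end{pmatrix},\qquad t=q\,e^{-c}\,\frac{\|e^{-cz}\psi(1-z)\|}{\|e^{-cz}\psi(z)\|}. \tag{S9}
$$

### IV. Resonant peak and tuning range

*Contrast.* For $\Delta=0$, $H$ is real and symmetric, and Eq. (S7) gives $1-\mu_0=\|W\|^{-2}$. The power series yields $\|W\|\le I_0(2c)$. Conversely,

$$
\|W\|^2\ge\|W1\|^2=\int_0^1I_0(2c\sqrt v)^2dv=I_0(2c)^2-I_1(2c)^2 .
$$

For $h=d$ we have $2c=\mathrm{OD}$, which proves Eq. (8). At OD $=2,3,4$, the last expression exceeds $2.66$, $8.19$ and $32.4$.

*Efficiency at OD $=2$.* Here $c=1$ and the kernel of $H$ is positive. By the Perron-Frobenius theorem, its leading eigenvalue is simple and positive, with $\psi>0$.

On the unit square, $0\le-\partial_zJ_0(2\sqrt{zv})\le v$. Hence $\psi$ is decreasing, and

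$$
-\psi'\le\psi(0)\frac{\int v\psi\,dv}{\int\psi\,dv}\le\frac{\psi(0)}2 .
$$

Equation (S8) at $z=0$ gives $\psi(0)=q\psi(1)$, and Eq. (S7) gives $q\le e^{1/2}$. The normalized mode $m\propto e^{-z}\psi$ therefore satisfies $0\le-m'/m\le k_0=1.825$.

Scale $m$ and $e^{-k_0z}$ to unit integral. Their difference changes sign once, from negative to positive, and their sum is decreasing. The scaled $m$ thus has the smaller $L^2$ norm, which means

$$
\Big(\int m\Big)^2\ge\frac2{k_0}\tanh\frac{k_0}2>0.79 .
$$

For $h=d$, Eq. (S5) implies $\partial_z\mathcal A=\partial_vS$. Integrating over the square with only the magnon as input gives $t(1+\lambda)\int m_{\rm out}=\int m$. The normalized output mode obeys $\int m_{\rm out}\le1$. Since $(1+\lambda^2)/(1+\lambda)^2\ge1/2$,

$$
P_{11}=t^4(1+\lambda^2)^2>(0.79/2)^2>0.15 .
$$

*Tuning range.* Fix $\mu\ne0,1$ and consider the entire function $D(w)=\det(1-H^2/\mu)$. Truncating the series of $J_0$ bounds the $(n+1)$th singular value of $H/c$ by $\sum_{k\ge n}|w|^k/k!^2$. This is always at most $e^{2\sqrt{|w|}}$, and at most $\frac43\,4^{-n}$ once $n\ge2e\sqrt{|w|}$. Weyl's inequality [19] then gives $\log|D(w)|\le O(|w|)$.

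If $D$ had no zeros, Hadamard's factorization theorem would make $\log D$ linear in $w$. But $\mathrm{tr}\,H^2=w-w^2/2+O(w^3)$ and $\mathrm{tr}\,H^4=w^2+O(w^3)$, so

$$
\log D=-\frac w\mu+\frac{w^2}{2}\,\frac{\mu-1}{\mu^2}+O(w^3),
$$

which is not linear. Hence $\mu$ is an eigenvalue of $H^2$ for some $w$.

For $w\le0$ the spectrum of $H^2$ is real and nonpositive. Thus $\mu=e^{i\phi_{rt}}$ with $0<|\phi_{rt}|<\pi$ occurs at some $w\notin(-\infty,0]$. Every such $w$ equals $dh/(1+i\Delta)^2$ for suitable $h>0$ and real $\Delta$, at any $d$. This argument gives no bound on the efficiency, which is the subject of the next section.

### V. Two clouds

*Joining clouds.* We use the control-shaping method of Refs. [10,13]. Let $f(t)$ be the normalized incoming envelope, and let $\mathcal A_0(v)$ be the desired normalized mode, assumed free of zeros. Define $v(t)$ and the control by

$$
\int_0^{v(t)}|\mathcal A_0|^2=\int_0^t|f|^2,\qquad \Omega(t)=\sqrt h\,\frac{f(t)}{\mathcal A_0(v(t))}.
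$$

Then $\dot v=|\Omega|^2/h$, and the photon is exactly in mode $\mathcal A_0$. Each cloud can thus be matched to the preceding one.

*Large detuning.* All clouds share the detuning $\Delta$. For a given cloud take $h=d=\sigma\Delta$, so that $c=-i\sigma+O(\sigma/\Delta)$.

At $c=-i\sigma$, the kernel of $H/c$ is $I_0(2\sigma\sqrt{zv})>0$. Its leading eigenvalue is simple, with $\psi>0$, and $\lambda=-i\ell$ with $\sigma\le\ell\le\sigma I_0(2\sigma)$. By continuity, $\ell$ takes every positive value. The two norms in Eq. (S9) coincide, so $|t|^2=1/(1+\ell^2)$.

Analytic perturbation theory for a simple eigenvalue [20] then gives

$$
\lambda=-i\ell\,[1+O(1/\Delta)],\qquad |t|^2=\frac1{1+\ell^2}+O(1/\Delta), \tag{S10}
$$

uniformly for bounded $\sigma$. The function $\psi$ remains free of zeros, because Eq. (6) makes it continuous in $c$ in the supremum norm. The same holds at any fixed $d$ once $\Delta$ is large, since then $c\to0$ and $\psi$ tends to a constant.

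*Exact tuning.* In the basis (photon, magnon), the two clouds give

$$
t_b\begin{pmatrix}1&-\lambda_b\\-\lambda_b&1\end{pmatrix}
\begin{pmatrix}t_a&-t_a\lambda_a\alpha\\0&\beta\end{pmatrix}.
$$

Each output is a single mode. With $X=-t_a\lambda_a\alpha/\beta$,

$$
\mu=\frac{\lambda_b(\lambda_b-X)}{1-\lambda_bX},\qquad X=\frac{\lambda_b^2-\mu}{\lambda_b(1-\mu)} . \tag{S11}
$$

We have $t_a\lambda_a\lambda_b\neq0$, and $\lambda_b^2\ne1$ by Eq. (S7). Every nonzero $\mu$ is therefore attained, with $\beta=0$ for $\mu=1$. This proves Eq. (9).

*Upper bound.* Let $\mu=e^{i\phi}$, $C=|\cos(\phi/2)|$ and $p=|t_1t_2|=|r_1r_2|$. The singular values $\nu_1\ge\nu_2$ of the transfer matrix obey $\nu_1^2+\nu_2^2\ge4p$ and $\nu_1\nu_2=2p|\sin(\phi/2)|$. Hence $\nu_1\pm\nu_2\ge2\sqrt{p\,(1\pm|\sin(\phi/2)|)}$. Adding these gives $\nu_1^2\ge2p(1+C)$. Passivity requires $\nu_1\le1$, so $p\le1/(2+2C)$.

*Attainment.* Choose $\ell_b=1$, write $\tau=1/(1+\ell_a^2)$, and fix $X$ exactly by Eq. (S11). For $0<|\phi|<\pi$, up to $O(1/\Delta)$,

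$$
X=\cot(\phi/2),\qquad |\beta|^2=\frac{1-\tau}{1-\tau+X^2},
$$

and

$$
p^2=|t_a|^2|t_b|^4|\beta|^2|1-\lambda_bX|^2=\frac{\tau(1-\tau)}{4(1-\tau+\tau C^2)} .
$$

The final expression also holds at $\phi=0$, where $\beta=0$. The choice $\tau=1/(1+C)$ gives $p=1/(2+2C)-O(1/\Delta)$.

At $\phi=\pi$ we have $X=O(1/\Delta)$. Choosing $\sigma_a=\Delta^{-1/2}$ makes both $|\alpha|^2$ and $1-|t_a|^2$ of order at most $1/\Delta$, so $p=1/2-O(1/\Delta)$. In every case the total OD is $2\Delta(\sigma_a+\sigma_b)$, which proves Eq. (10).

### VI. $N$ particles

Let $\chi_{ij}$ be the wave packet at output $i$ due to input $j$. For a permutation $\pi$, put $\Psi_\pi=\bigotimes_i\chi_{i\pi(i)}$. Then

$$
P_{1\cdots1}=\Big\|\sum_\pi\Psi_\pi\Big\|^2,\qquad g^{(N)}=\frac{P_{1\cdots1}}{\sum_\pi\|\Psi_\pi\|^2}.
$$

*Upper bounds.* The Cauchy-Schwarz inequality gives $g^{(N)}\le N!$, with equality only if all $\Psi_\pi$ are equal and nonzero. In that case each output is a single mode. Comparing permutations that differ by a transposition shows that the transfer matrix has rank one, with entries $x_iy_j$.

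Passivity requires $\|x\|\,\|y\|\le1$. The arithmetic-geometric mean inequality then gives

$$
P_{1\cdots1}=(N!)^2\prod_i|x_i|^2\prod_j|y_j|^2\le(N!/N^N)^2 .
$$

*Attainment.* Join the clouds as in Sec. V. After the loaded clouds, every input has contributed a nonzero amplitude $y_j$ to one and the same optical mode. The empty clouds distribute this mode over the outputs with nonzero amplitudes $x_i$. The matrix has rank one, so $g^{(N)}=N!$ exactly.

Using Eq. (S10), give the $k$th loaded cloud the limiting transmission $k/(k+1)$ and the $k$th empty cloud $(N-k)/(N-k+1)$. Then all $|x_i|^2$ and $|y_j|^2$ equal $1/N+O(1/\Delta)$, which proves Eq. (11).

*Classical limit.* We use a known moment inequality [18]: for independent uniform phases $\theta_1,\dots,\theta_N$ and $\sum_j|u_j|^2=1$, the mean of $|\sum_ju_je^{i\theta_j}|^{2N}$ is largest for equal moduli. Its maximum is

$$
C_N=N^{-N}\sum_{k_1+\dots+k_N=N}\left(\frac{N!}{k_1!\cdots k_N!}\right)^2 .
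$$

Fix the input intensities, and let $n_i$ be the intensity at output $i$. The moment inequality, together with Minkowski's inequality over the modes of that output, gives $\langle n_i^N\rangle\le C_N\langle n_i\rangle^N$. Hölder's inequality then gives $\langle\prod_in_i\rangle\le C_N\prod_i\langle n_i\rangle$.

Here $\prod_i\langle n_i\rangle$ is the coincidence signal without interference. Averaging over intensity fluctuations preserves the inequality, so $g^{(N)}\le C_N$. This gives $C_2=3/2$ and $C_3=31/9$. For all $N\ge2$ we have $C_N<N!$, because the multinomial coefficients sum to $N^N$, none exceeds $N!$, and some are smaller.
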